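\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vir}{\mathrm{vir}}

\title[The optimal degree of GW invariants of root stacks]{On the optimal degree of orbifold Gromov--Witten invariants of root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genus $g$ Gromov--Witten invariants of the stack of roots of a smooth projective variety $X$ along a simple normal crossing divisor $D$ are polynomials in the orders of the roots. For smooth $D$, Tseng and You bounded the degree by $2g-1$. We prove that the total degree is at most $g\delta+(g-1)\min\{\delta,3\}$, where $\delta$ is the largest number of components of $D$ through a point. Every pair with a zero-dimensional stratum attains this bound in every positive genus. For smooth $D$, we lower the bound from $2g-1$ to $g$ when $K_D$ is nef and $\dim X\geq 4$, and we characterize the pairs whose relative and orbifold cycles agree.
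\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth complex projective variety and let $X_{D,r}$ be its stack of $r$-th roots along a smooth divisor $D$. For large $r$, the suitably normalized Gromov--Witten invariants of $X_{D,r}$ depend polynomially on $r$, and their values at $r=0$ are the relative invariants of $(X,D)$. This is due to Tseng--You \cite{TY20}, and to Fan--Wu--You \cite{FWY21} when there are negative contact orders. In genus zero there is no dependence on $r$ \cite{ACW,FWY20}. In genus $g>0$, Tseng and You \cite{TY22} proved that the degree is at most $2g-1$. Crumplin \cite{Cru} has explained this number through the components of the universal space of twisted maps.

For a simple normal crossing divisor with $N$ components one obtains a polynomial in $N$ variables \cite{TY23}. It is remarked in \cite[Section 2.1]{TY23} that the method of \cite{TY22} applies to one root at a time, which bounds the total degree by $(2g-1)N$. We consider three questions that these results leave open.

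\begin{ques}\label{q1}
What is the best possible bound for the total degree?
\end{ques}

\begin{ques}\label{q2}
For a smooth divisor, can the geometry of $D$ force the degree below $2g-1$?
\end{ques}

\begin{ques}\label{q3}
Is there a necessary and sufficient condition for the relative and orbifold theories to agree?
\end{ques}

The first two refine \cite[Question 1]{TY22}. The third is a form of \cite[Question 2]{TY22}, for which \cite[Theorem 1.4]{TY22} gives a sufficient condition.

\subsection{Gromov--Witten invariants of multi-root stacks}
We follow the conventions of \cite{AGV} for twisted stable maps. Chow groups and cohomology have rational coefficients, and $x_+=\max\{x,0\}$.

Let $D=D_1+\dots+D_N$ be a simple normal crossing divisor on $X$, with each $D_i$ smooth. For $\vec r=(r_1,\dots,r_N)$, let $X_{D,\vec r}$ be the fiber product over $X$ of the root stacks $X_{D_i,r_i}$. Fix a genus $g$, a curve class $d$, and an $N\times n$ integer matrix $\mathbf k=(k_{ij})$ of contact orders with
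\[
\sum_{j=1}^n k_{ij}=D_i\cdot d\qquad(1\leq i\leq N).
\]
Let $m_i$ be the number of negative entries in the $i$-th row. The stack $\Mbar_{g,\mathbf k,d}(X_{D,\vec r})$ parametrizes twisted stable maps for which the root of $\cO(D_i)$ has age $k_{ij}/r_i$ modulo $1$ at the $j$-th marking. Passing to coarse spaces gives a morphism $\tau$ to the closed substack $\sM\subset\Mbar_{g,n}(X,d)$ where the $j$-th marking maps to $D_i$ whenever $k_{ij}\neq0$. Put
\[
\GW(\vec r)=\prod_{i=1}^N r_i^{m_i}\cdot\tau_*[\Mbar_{g,\mathbf k,d}(X_{D,\vec r})]^{\vir}\in A_*(\sM),
\qquad
\langle\gamma\rangle=\int_{\GW(\vec r)}\gamma
\]
for $\gamma\in H^*(\sM)$. Descendant invariants are obtained when $\gamma$ is a product of $\psi$-classes and of classes pulled back from the strata of $(X,D)$ by evaluation maps. The $r_i$ are always assumed to be sufficiently large.

\begin{thm}[\cite{TY20,FWY21,TY23} and {\cite[Theorem 1.3]{TY22}}]\label{thm:known}
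The class $\GW(\vec r)$ is a polynomial in $\vec r$. If $N=1$, its constant term is the relative Gromov--Witten cycle of $(X,D)$, and for $g>0$ the invariants have degree at most $2g-1$.
\end{thm}

In \cite{TY23} the $r_i$ are pairwise coprime. We do not need this assumption; see Proposition \ref{prop:dec}.

\subsection{Main results}
For $I\subset\{1,\dots,N\}$, let $\delta_I$ be the largest number of divisors $D_i$, $i\in I$, that have a common point. Define
\[
b_g(\delta)=g\delta+(g-1)\min\{\delta,3\}=\min\{(2g-1)\delta,\ g\delta+3g-3\}.
\]
The next two theorems answer Question \ref{q1}.

\begin{thm}\label{thm:main}
Let $g>0$. For every $I$, the total degree of $\langle\gamma\rangle$ in the variables $(r_i)_{i\in I}$ is at most $b_g(\delta_I)$. If $g\geq2$ and $\gamma$ is divisible by the pullback of a class in $A^c(\Mbar_g)$, then this degree is also at most
\[
g\delta_I+3g-3-c.
\]
\end{thm}

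In particular the total degree never exceeds $b_g(\dim X)$, however many components $D$ has.

\begin{thm}\label{thm:sharp}
Suppose that $\dim X=\delta$ and $D_1\cap\dots\cap D_\delta\neq\emptyset$. For every $g>0$ there is a genus $g$ descendant invariant of $X_{D,\vec r}$ in which the monomial
\[
\prod_{i\leq\min\{\delta,3\}}r_i^{2g-1}\prod_{3<i\leq\delta}r_i^{g}
\]
has nonzero coefficient. Hence the largest total degree of a genus $g$ invariant is exactly $b_g(\dim X)$.
\end{thm}

This applies, for example, to every smooth projective toric variety with its boundary. Among the components through a point, three can contribute $2g-1$ to the degree, and every further one then contributes only $g$. The number three is the ratio of $\dim\Mbar_g$ to $g-1$. For $\delta>3$ our proof uses negative contact orders, but Example \ref{ex:positive} attains the bound without them.

\begin{rmk}
The two theorems determine the convex hull of all exponents $(e_1,\dots,e_N)$ that occur in genus $g$ for divisors with $N$ components. It is the polytope
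\[
0\leq e_i\leq 2g-1,\qquad \sum_i(e_i-g)_+\leq 3g-3.
\]
Indeed, up to permutation its nonzero vertices are the exponents in Theorem \ref{thm:sharp} for $1\leq\delta\leq N$. They are realized by $N$ general hyperplanes in $\PP^\delta$.
\end{rmk}

Now let $D$ be smooth. Theorem \ref{thm:main} gives the bound $\min\{2g-1,4g-3-c\}$, so the degree is at most $g$ when the complex structure of the source curve is fixed. For Question \ref{q2} we have the following bound, which holds for all insertions.

\begin{thm}\label{thm:smooth}
Let $N=1$ and $g>0$. The degree of $\langle\gamma\rangle$ is at most
\[
g+\max\sum_v\min\bigl\{h_v-1,\ (h_v-1)(4-\dim X)-K_D\cdot\beta_v\bigr\}.
\]
The maximum is over all, possibly empty, collections of integers $h_v\geq2$ and effective (possibly zero) classes $\beta_v$ on $D$ such that $\sum h_v\leq g$ and $d-\sum\beta_v$ is effective on $X$. In particular, if $K_D$ is nef and $\dim X\geq4$, then the degree is at most $g$.
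\end{thm}

The last statement covers smooth anticanonical divisors in dimension at least four. Example \ref{ex:smooth} shows that the bound $g$ is attained, and that it fails in dimension three.

To answer Question \ref{q3}, let
\[
[D]_{h,n,d}\in A_*\bigl(\Mbar_{h,n}(X,d)\times_{X^n}D^n\bigr)
\]
be the sum of the pushforwards of $[\Mbar_{h,n}(D,\beta)]^{\vir}$ over all classes $\beta$ with image $d$ in $X$.

\begin{thm}\label{thm:iff}
Let $N=1$ and $g>0$. The following are equivalent.
\begin{enumerate}
\item For all discrete data of genus at most $g$, the class $\GW(r)$ is independent of $r$, and so equals the relative Gromov--Witten cycle.
\item $[D]_{h,n,d}=0$ for $1\leq h\leq g$ and all $n$ and $d$.
\end{enumerate}
\end{thm}

As in \cite{TY20,TY22}, degeneration and localization confine the dependence on the roots to Chern classes of $r$-th roots of line bundles on curves. The new ingredient is Proposition \ref{prop:growth}: in such a class, each power of $r$ beyond the genus uses up one modulus of the curve. We prove it with nef vector bundles, so that Chiodo's formula is needed only for the first Chern class. This argument is numerical, and we do not claim the bounds of Theorems \ref{thm:main} and \ref{thm:smooth} in the Chow group. Nor do we determine the exact degree for every pair without a zero-dimensional stratum.

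\section{The growth of Hurwitz--Hodge classes}

\subsection{Roots of line bundles}
A \emph{family} $(C,L)$ of genus $h$ over a Deligne--Mumford stack $Z$ will mean a projective family $\pi\colon C\to Z$ of prestable curves of genus $h$, with a line bundle $L$ of total degree zero on every fiber. Let $\epsilon\colon Z_r\to Z$ be the stack of $r$-th roots $\cL$ of $L$ on twisted curves with coarse space $C$, where the stabilizers at the nodes act faithfully on $\cL$. The morphism $\epsilon$ is proper, flat and quasi-finite, of degree $r^{2h-1}$; see \cite[Section 1]{JPPZ}. We define operators on $A_*(Z)$ by
\[
\Omega_l(C,L;r)\cap\xi=r^{l-h+1}\epsilon_*\bigl(c_l(-R\pi_*\cL)\cap\epsilon^*\xi\bigr).
\]
They commute with one another, with proper pushforward, and with flat and virtual pullback.

\begin{prop}\label{prop:growth}
Let $Z$ be a proper Deligne--Mumford stack with finitely many families $(C_v,L_v)$ of genera $h_v\geq2$. Let $\xi$ be a cycle on $Z$ whose support has image of dimension at most $\nu$ in $\prod_v\Mbar_{h_v}$. Fix $\gamma\in H^*(Z)$ and integers $l_v\geq0$. Then, as $r\to\infty$,
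\[
\int\gamma\cap\prod_v\Omega_{l_v}(C_v,L_v;r_v)\cap\xi=O\bigl(r^{\,\nu+\sum_vh_v}\bigr),
\]
uniformly for integers $r_v\in[r,2r]$.
\end{prop}

By Chow's lemma and resolution of singularities, we may assume that $Z$ is a smooth projective variety and $\xi=[Z]$. We may also replace $Z$ by an alteration, that is, by a smooth projective variety mapping generically finitely onto it. In this section $K$ denotes various positive constants independent of $r$.

\subsection{A nef vector bundle}
We first treat one family $(C,L)$ of genus $h\geq 2$ over $Z$.

\begin{lemma}\label{lem:prep}
After an alteration of $Z$, we can replace $(C,L)$ by a family with the same operators $\Omega_l$ and the same stable model, for which the following holds. There are a nonempty union $\Sigma$ of disjoint sections in the smooth locus, an integer $\mu>0$ and an ample class $H$ on $Z$ such that
\[
G=\mu\Sigma-c_1(L)+\pi^*H
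\]
is nef on $C$, and has positive degree on every component of a fiber that meets $\Sigma$.
\end{lemma}

\begin{proof}
Embed $C$ in a projective space. On a component $E$ of a fiber, hypersurfaces of degree $e\gg0$ cut out a linear system of dimension at least $e\deg E-h$. The members with no simple point in the smooth locus of the fiber depend on at most $e\deg E/2$ parameters. Take $e/2-h>\dim Z$. Then a general hypersurface meets every component of every fiber transversally in at least one smooth point of the fiber. It is also transverse to the generic fiber. After an alteration, its intersection with $C$ is a union of distinct sections.

Apply Knudsen's stabilization to these sections one at a time, blowing up $Z$ so that the remaining ones lift. We obtain a contraction of rational trees $\rho\colon C'\to C$ and a union $\Sigma$ of disjoint sections in the smooth locus of $C'$. Every component of a fiber of $C$ has a smooth point through which exactly one section passes, so its strict transform meets $\Sigma$.

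For large $\mu$, the bundle $\cO(\mu\Sigma)\otimes\rho^*L^{-1}$ is positive on the components that meet $\Sigma$. The other components form disjoint rational trees, on which it is trivial. A high power of this bundle is therefore globally generated and has no $H^1$ on every fiber. So it becomes semiample after adding the pullback of a sufficiently ample class $H$.

It remains to compare $(C',\rho^*L)$ with $(C,L)$. This is the usual compatibility with forgetting untwisted markings. A root of $\rho^*L$ has degree zero on the contracted components, so it descends to a root of $L$ with the same cohomology. This gives a morphism between the two stacks of roots which preserves $R\pi_*\cL$. It has degree one, because in the universal situation both stacks are flat over the base and they agree over smooth curves.
\end{proof}

From now on $(C,L)$ is as in Lemma \ref{lem:prep}, and $r>\mu$. On a fiber, $\cL(-\Sigma)$ is numerically equivalent to $-G/r-(1-\mu/r)\Sigma$. Its degree is nonpositive on every component and negative on some, so it has no sections. Hence
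\[
F=\bigl(R^1\pi_*\cL(-\Sigma)\bigr)^\vee
\]
is a vector bundle on $Z_r$ whose rank does not depend on $r$. In $K$-theory,
\begin{equation}\label{eq:K}
-R\pi_*\cL=F^\vee-\sum_{p\subset\Sigma}\cL|_p,\qquad c_1(\cL|_p)=c_1(L|_p)/r .
\end{equation}
We use the notation of \cite[Section 6.2]{Laz} for $\QQ$-twisted bundles. The next proof follows the familiar route from a vanishing theorem to the semipositivity of a direct image.

\begin{lemma}\label{lem:nef}
The twisted bundle $F\langle H/r\rangle$ is nef.
\end{lemma}

\begin{proof}
Suppose not. Then there are a smooth projective curve $T\to Z_r$ and a quotient line bundle $Q$ of $F|_T$ with $\deg Q<-H\cdot T/r$. Let $\mathcal C\to T$ be the twisted curve and put $\cN=\cL\otimes\pi^*Q$. The quotient defines a nonzero element
\[
u\in H^0(T,F^\vee\otimes Q)=H^1(\mathcal C,\cN(-\Sigma)).
\]
The class
\[
M=\frac{\mu}{r}\Sigma-c_1(\cN)=\frac Gr-\pi^*\Bigl(c_1(Q)+\frac Hr\Bigr)
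\]
is nef, and it has positive degree on every curve that dominates $T$.

After a finite base change, the nodes of the generic fiber and their branches are defined over $T$. Normalize $\mathcal C$ along these nodes. Let $\mathcal S$ be a connected component of the result. Its coarse space $S$ is a normal projective surface. A rational section of $\cN|_{\mathcal S}$ has a $\QQ$-divisor $B$ on $S$, which is integral away from the branches $q$ of the normalized nodes. The pushforward of $\cN|_{\mathcal S}$ to $S$ is $\cO_S(\lfloor B\rfloor)$. Represent $M$ on $S$ by $\frac\mu r\Sigma-B$. For small $\varepsilon>0$, the pushforwards of $\cN(-\Sigma)$ and $\cN(-\Sigma-q)$ are then
\[
\cO_S(-\lceil M\rceil)\qquad\text{and}\qquad\cO_S(-\lceil M+\varepsilon q\rceil).
\]
If $S$ meets $\Sigma$, then $M$ has positive degree on the fibers of $S$, so it is nef and big. For any branch $q\subset S$ we have $M\cdot q>0$, so $M+\varepsilon q$ is nef and big for small $\varepsilon$. By \cite[Theorem 5.1]{Sak} and Serre duality, $H^1(S,\cO_S(-\lceil M'\rceil))=0$ for every nef and big $\QQ$-divisor $M'$ on a normal projective surface.

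It follows that $u|_{\mathcal S}=0$ if $\mathcal S$ meets $\Sigma$, and also if $u|_q=0$ for some branch $q\subset\mathcal S$. Since the generic fiber is connected, $u$ vanishes on every $\mathcal S$. By the normalization sequence, $u$ comes from $\bigoplus_qH^0(q,\cN|_q)$. But $q$ is disjoint from $\Sigma$, so $\deg\cN|_q=-M\cdot q<0$. Thus $u=0$, a contradiction.
\end{proof}

Call the nodes of the generic fiber of $C\to Z$ \emph{persistent}. After a further alteration, they and their branches are defined over $Z$. Let $A$ be the pullback to $Z$ of an ample class on $\Mbar_h$.

\begin{lemma}\label{lem:det}
There is a constant $K$ such that, for all large $r$ and every alteration $\widetilde Z\to Z$ with a lift to $Z_r$, the class $K(A+H/r)-c_1(F)$ is pseudoeffective on $\widetilde Z$.
\end{lemma}

\begin{proof}
Write $\ell=c_1(L)$. Chiodo's formula \cite{Chi}, in the form given in \cite[Section 2]{JPPZ}, reads in degree one
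\begin{equation}\label{eq:chiodo}
c_1(R\pi_*\cL)=\lambda_1+\frac{\pi_*(\ell^2)}{2r^2}-\frac{\pi_*(\ell\, c_1(\omega_\pi))}{2r}-\sum_ew_e\Delta_e,
\qquad w_e=\frac{x_e(1-x_e)}2 .
\end{equation}
Here $x_e\in[0,1)$ is the age of $\cL$ on either branch of the node $e$, and $\Delta_e$ is the divisor class of the smoothing parameter of the coarse node. On $\widetilde Z$ the sum has two kinds of terms. A persistent node contributes $\Delta_e=-\psi_e-\psi'_e$, a fixed class from $Z$. A node that appears only over a prime divisor of $\widetilde Z$ contributes a positive multiple $\Delta_e$ of that divisor. The sum of all $\Delta_e$ of the second kind is the pullback of a fixed effective divisor on $Z$.

The degrees of $L$ on subcurves of fibers are bounded. Hence $w_e=O(1/r)$ if $e$ is separating, and $w_e-w_{e'}=O(1/r)$ if $e$ and $e'$ lie on the rational chain over the same node of the stable model.

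Let $\bar e$ be a node of the stable model of the generic fiber, and put $\Delta_{\bar e}=-\psi_{\bar e}-\psi'_{\bar e}$. The smoothing parameter of $\bar e$ is the product of those on the chain above it. So $\Delta_{\bar e}$ is the sum of the $\Delta_e$, of both kinds, on that chain. Let $w_{\bar e}\in[0,1/8]$ be the weight of one persistent node on the chain. Then
\[
\sum_ew_e\Delta_e=\sum_{\bar e}w_{\bar e}\Delta_{\bar e}+\sum_ea_e\Delta_e,
\]
where $a_e=w_e-w_{\bar e}$ on the chain over $\bar e$, and $a_e=w_e\geq0$ off these chains. A persistent node off these chains is separating. Therefore $a_e\geq-K/r$ for all $e$, and $|a_e|\leq K/r$ for persistent $e$. After enlarging $K$, the class $KH/r+\sum a_e\Delta_e$ is pseudoeffective.

The classes $\lambda_1$ and $\Delta_{\bar e}$ are pulled back from the product of moduli spaces attached to the generic stable graph. This product is finite over $\Mbar_h$, so $KA-\lambda_1+\sum w_{\bar e}\Delta_{\bar e}$ is nef for large $K$. By \eqref{eq:K} and \eqref{eq:chiodo}, the remaining terms of $c_1(F)$ are fixed classes from $Z$ multiplied by $O(1/r)$.
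\end{proof}

\subsection{Proof of Proposition \ref{prop:growth}}
Prepare all the families as above, with a common $H$. Now let $A$ be the pullback of an ample class on $\prod_v\Mbar_{h_v}$, so that $A^{\nu+1}=0$.

The integral can be computed on the fiber product of the stacks $Z_{r_v}$, which is flat over $Z$ of degree $\prod_v r_v^{2h_v-1}$. Its fundamental cycle is a positive combination of images of alterations $\phi\colon\widetilde Z\to Z$. So it suffices to show that
\begin{equation}\label{eq:goal}
\Bigl|\int_{\widetilde Z}\gamma\prod_vc_{l_v}(-R\pi_*\cL_v)\Bigr|\leq K\deg\phi\cdot r^{\,\nu-\sum l_v}
\end{equation}
with $K$ independent of $\widetilde Z$.

Put $F'_v=F_v\langle H/r_v\rangle$. We normalize Segre classes so that they are pushforwards of powers of $c_1(\cO(1))$ from the bundle of one-dimensional quotients. By \eqref{eq:K}, the product in \eqref{eq:goal} is a sum of boundedly many terms
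\[
O\bigl(r^{\,j-\sum l_v}\bigr)\cdot\gamma'\cdot s .
\]
Here $\gamma'$ belongs to a fixed finite set of classes on $Z$, and $s$ is a product of Segre classes of the $F'_v$ of total degree $j$. Let $p=\dim Z-j$.

By Lemma \ref{lem:nef}, $s\cap[\widetilde Z]$ is the pushforward of a product of nef divisors, hence a limit of effective classes. A smooth $2p$-form on $Z$ is bounded on complex $p$-planes by a multiple of the $p$-th power of a K\"ahler form. Therefore
\[
\Bigl|\int_{\widetilde Z}\gamma\gamma's\Bigr|\leq K\int_{\widetilde Z}s\,H^p .
\]
We now bound $s$ by first Chern classes, as in \cite[Section 2]{DPS}. The difference $c_1^a-s_a$ is a nonnegative combination of Schur polynomials. By the Fulton--Lazarsfeld theorem \cite[Section 8.3]{Laz}, Schur polynomials of nef twisted bundles are nonnegative on effective cycles. So the last integral does not decrease when we replace the factors $s_a(F'_v)$, one at a time, by $c_1(F'_v)^a$. All the factors are then nef divisors. By Lemma \ref{lem:det}, we may next replace each $c_1(F'_v)$, one at a time, by the nef class $K(A+H/r)$. This gives
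\[
\int_{\widetilde Z}s\,H^p\leq K\deg\phi\int_Z(A+H/r)^jH^p\leq K\deg\phi\cdot r^{\,\nu-j},
\]
because $A^{\nu+1}=0$. This proves \eqref{eq:goal}.\qed

\section{The degree of the polynomial}

\subsection{Degeneration and localization}\label{sec:loc}
Let $N=1$. We recall the cycle-valued computation of \cite{TY20} and \cite[Section 3.4]{FWY21}; see also \cite[Section 2.1]{TY22}. Degenerate $X_{D,r}$ to $X\cup_DY_{D_0,r}$, where $Y=\PP(\cO_D\oplus N_{D/X})$ has zero section $D_0$. Apply the degeneration formula \cite{AF}, and localize for the scaling of the fibers of $Y$, with equivariant parameter $t$.

The result expresses $\GW(r)$ as the $t^0$-coefficient of a sum over a finite set of decorated graphs, and this set does not depend on $r$. The term of a graph is pushed forward to $\sM$, by gluing and stabilization, from a fiber product over copies of $D$. The factors are a space of relative maps to $(X,D)$, a space of rubber maps, and a space $\Mbar_v=\Mbar_{h_v,n_v}(D,\beta_v)$ for each stable vertex $v$ over $D_0$. The class on the fiber product is obtained from classes on the factors by Gysin pullback along diagonals of $D$.

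Every marking with $k_j\neq0$ lies on a vertex over $D_0$, and this vertex is stable if $k_j<0$. Every edge $e$ has a degree $d_e>0$ and exactly one end over $D_0$. At each vertex over $D_0$ we have
\begin{equation}\label{eq:balance}
\sum_{e\in v}d_e=\sum_{j\in v}k_j-D\cdot\beta_v .
\end{equation}
Thus the universal curve $C_v$ over $\Mbar_v$ carries the degree zero bundle
\[
L_v=f^*\cO(D)\Bigl(-\sum_{j\in v}k_jp_j+\sum_{e\in v}d_eq_e\Bigr).
\]
Let $P_v$ be the sum of the points of large age, namely the $q_e$ and the $p_j$ with $k_j<0$. Let $m_v$ be the number of the latter. Only the stable vertices over $D_0$ have contributions depending on $r$. Including its share $r^{m_v}$ of the normalization, such a vertex contributes
\begin{equation}\label{eq:vertex}
\prod_{e\in v}\frac{d_e}{1+(\mathrm{ev}_e^*D-d_e\psi_e)/t}\;\sum_{l\geq0}t^{h_v-1+m_v-l}\,\Omega'_{l}\cap[\Mbar_v]^{\vir}.
\end{equation}
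Here $\Omega'_l$ is defined like $\Omega_l(C_v,L_v;r)$, with $\cL(-P_v)$ in place of $\cL$. Restricting $\cL$ to $P_v$ gives
\begin{equation}\label{eq:shift}
\sum_l\Omega'_lz^l=\prod_{p\subset P_v}\bigl(1+z\,c_1(L_v|_p)\bigr)\sum_l\Omega_lz^l .
\end{equation}
The factor in \eqref{eq:shift} is invertible and independent of $r$. So the following result, which is stated in the literature for $\Omega'_l$, holds equally for $\Omega_l$.

\begin{lemma}[{\cite[Corollary 4.2]{FWY21}, \cite[Lemma 4]{TY22}, and \cite[Appendix A]{FWY20} for $h_v=0$}]\label{lem:TY}
For every $l\geq0$, the class $\Omega_l(C_v,L_v;r)\cap[\Mbar_v]^{\vir}$ is a polynomial in $r$ of degree at most $(2h_v-1)_+$.
\end{lemma}

\subsection{Several divisors}
The next proposition records what we need from this computation, for any $N$.

\begin{prop}\label{prop:dec}
The class $\GW(\vec r)$ is a finite sum of terms
\begin{equation}\label{eq:term}
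\iota_*\Bigl(\prod_{i=1}^N\prod_{v\in\cV_i}\Omega_{l_v}(C_v,L_v;r_i)\cap\xi\Bigr).
\end{equation}
Here $\iota\colon Z\to\sM$ is a morphism from a proper Deligne--Mumford stack, $\xi\in A_*(Z)$, and the $(C_v,L_v)$ are families over $Z$ of genera $h_v$. These data do not depend on $\vec r$, and they have the following properties.
\begin{enumerate}
\item[(a)] Let $z\in Z$ and $\iota(z)=(f\colon C\to X)$. For each $i$ there is a contraction of rational trees $\widehat C\to C$ such that the fibers $C_{v,z}$, $v\in\cV_i$, are disjoint subcurves of $\widehat C$ mapping into $D_i$.
\item[(b)] For all subsets $\cV'_i\subset\cV_i$, the class $\prod_i\prod_{v\in\cV'_i}\Omega_{l_v}(C_v,L_v;r_i)\cap\xi$ is a polynomial in $\vec r$. Its degree in $r_i$ is at most $\sum_{v\in\cV'_i}(2h_v-1)_+$.
\end{enumerate}
\end{prop}

\begin{proof}
For $N=1$, expand \eqref{eq:vertex} using \eqref{eq:shift}, and take $\cV_1$ to be the set of stable vertices over $D_0$. Property (a) is the description of the gluing map, and (b) follows from Lemma \ref{lem:TY}.

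We reduce the general case to $N$ auxiliary smooth pairs. The reduction combines the universal target $\mathcal A=[\mathbb A^1/\mathbb G_m]$ of \cite{ACW}, the proof of the product formula \cite{Beh}, and the use of very positive maps to projective spaces as in \cite{BHPSS}.

\emph{Step 1: the auxiliary pairs.} We work over one connected component $\Mbar$ of $\Mbar_{g,n}(X,d)$. It is a quotient stack with projective coarse space. By \cite{KV} there is a finite flat surjection $U\to\Mbar$ from a connected projective scheme. On the universal curve $C_U$, choose a line bundle $E$ such that $E$ and all $E\otimes f^*\cO(D_i)$ are very ample and have no $H^1$ on fibers. For each $i$ we get a map from $C_U$ to $B=\PP^m\times\PP^m$ that pulls $\cO(-1,1)$ back to $f^*\cO(D_i)$. The equation of $D_i$ lifts it to the total space $P^\circ$ of $\cO(-1,1)$. Let $P\supset P^\circ$ be the projective completion, with zero section $B$. The preimage of $B$ under the $i$-th lift is $f^{-1}(D_i)$.

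Let $W_i$ be the open substack of stable maps to $B$, in the $i$-th degree, for which the pullbacks of $\cO(1,0)$ and $\cO(0,1)$ are ample and have no $H^1$. It is smooth over the stack of curves with a line bundle, through the pullback of $\cO(-1,1)$. In particular it is smooth over the stack $\mathfrak M$ of prestable pointed curves. Let $V_i$ be the stack of stable maps to $P^\circ$ lying over $W_i$. Let $\GW_i(r_i)$ be the restriction to $V_i$ of the class $\GW$ of the pair $(P,B)$, with contact orders the $i$-th row of $\mathbf k$. Put
\[
W=W_1\times_{\mathfrak M}\dots\times_{\mathfrak M}W_N,\qquad V=V_1\times_{\mathfrak M}\dots\times_{\mathfrak M}V_N .
\]
Then $V$ is open in the space of stable maps to $P^N$. Let $\GW_V(\vec r)$ be the restriction to $V$ of the class $\GW$ of $P^N$ with its $N$ divisors. All these classes live on the closed loci where the markings map to the prescribed divisors, and all pullbacks below are refined to these loci.

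\emph{Step 2: a product formula.} The morphism $\Delta\colon W\to\prod W_i$ of smooth Deligne--Mumford stacks has a Gysin map. We claim that
\begin{equation}\label{eq:product}
\GW_V(\vec r)=\Delta^!\bigl(\GW_1(r_1)\times\dots\times\GW_N(r_N)\bigr).
\end{equation}
Let $W_{i,r_i}\to W_i$ be the stack of $r_i$-th roots $\cL_i$ of $\cO(-1,1)$ with the prescribed ages. It is flat over $\mathfrak M$. The twisted maps over $V_i$ form the cone of sections of $\cL_i$ over $W_{i,r_i}$. Their virtual class is the virtual pullback of $[W_{i,r_i}]$ for the obstruction theory given by $R\pi_*\cL_i$. The same description holds over $V$, with $\bigoplus\cL_i$ and the stack $W_{\vec r}$ of $N$ roots on a common twisted curve. The morphism
\[
W_{\vec r}\longrightarrow W_{1,r_1}\times_{\mathfrak M}\dots\times_{\mathfrak M}W_{N,r_N}
\]
is proper, and it is an isomorphism over the dense locus of smooth curves. The complexes $R\pi_*\cL_i$ pull back along it. By flatness, the fundamental class of its target is $\Delta^!\prod[W_{i,r_i}]$. Virtual pullback commutes with Gysin maps and proper pushforward \cite[Section 4]{Man}, so \eqref{eq:product} follows.

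\emph{Step 3: comparison with $X$.} The variety $X'=X\times_{\mathcal A^N}(P^\circ)^N$ is smooth over both factors. Let $M'$ be the open stack of stable maps to $X'$ whose two projections are stable and lie in $\Mbar$ and in $V$. The morphism $a\colon M'\to\Mbar$ is smooth, by the vanishing of $H^1$. The morphism $b\colon M'\to V$ has a perfect obstruction theory given by $R\pi_*f^*T_X(-\log D)$.

The multi-root stack of $X'$ is the base change of that of either factor. Hence the stack of twisted maps over $M'$ is a base change along $a$, and also along $b$, and the obstruction theories are compatible. By \cite[Section 4]{Man},
\[
a^*\GW(\vec r)=b^!\GW_V(\vec r).
\]
Step 1 lifts $U\to\Mbar$ to $M'$. The lift factors through $U\times_{\Mbar}M'$ as a section of a smooth morphism followed by a flat morphism. It therefore has a Gysin map, whose composite with $a^*$ is the flat pullback to $U$.

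\emph{Step 4: conclusion.} We have shown that the flat pullback of $\GW(\vec r)$ to $U$ is obtained from $\GW_1(r_1)\times\dots\times\GW_N(r_N)$ by a composite of pullbacks that does not depend on $\vec r$. Insert the decomposition of each $\GW_i$ given by the case $N=1$. The pullbacks commute with proper pushforward and with the operators $\Omega_l$. Terms with stacks $Z_1,\dots,Z_N$ thus give a term on the fiber product $Z$ of $U$ and $\prod Z_i$ over the product of the spaces of stable maps to $P$. This $Z$ is proper. Finally, push forward along $U\to\Mbar$ and divide by the degree.

Property (b) is inherited from the factors. So is (a), because the $i$-th map to $P$ has the same source as $f$ and the preimage of $B$ is $f^{-1}(D_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Consider a term \eqref{eq:term} with $Z\neq\emptyset$, and put $g_i=\sum_{v\in\cV_i}h_v$. We first show that
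\begin{equation}\label{eq:genus}
g_i\leq g,\qquad\sum_{i\in I}g_i\leq g\delta_I .
\end{equation}
Take $f\colon C\to X$ in the image of $Z$, and choose a spanning tree of the dual graph of $C$. Give each component of $C$ its geometric genus as a weight, and give each node outside the tree weight one. The total weight is $g$. Cutting $\widehat C$ at one node above each node of weight one leaves a curve whose dual graph is a tree. So (a) shows that $g_i$ is at most the total weight of the components and nodes that map into $D_i$. Each component or node maps into at most $\delta_I$ of the divisors indexed by $I$. This proves \eqref{eq:genus}.

By (b) and \eqref{eq:genus}, the degree of the term in $(r_i)_{i\in I}$ is at most
\[
\sum_{i\in I}(2g_i-1)_+\leq\Bigl(2-\frac1g\Bigr)\sum_{i\in I}g_i\leq(2g-1)\delta_I .
\]
This settles $g=1$. For $g\geq2$ it remains to prove the bound $g\delta_I+3g-3-c$, where $c=0$ is allowed.

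Write $\gamma=\alpha\gamma'$ with $\alpha\in A^c(\Mbar_g)$. Let $\cV''$ be the set of $v\in\bigsqcup_{i\in I}\cV_i$ with $h_v\geq2$. Apply to $\xi$ the class $\alpha$ and all the operators not indexed by $\cV''$. By (b), the result is a polynomial $\xi'(\vec r)$. Its degree in $(r_i)_{i\in I}$ is at most the number of $v\in\bigsqcup_{i\in I}\cV_i$ with $h_v=1$. Each coefficient of $\xi'$ is represented by a cycle lying over the support of a cycle for $\alpha$. That support has dimension $3g-3-c$.

By (a), the stable model of $C_{v,z}$ is obtained from the stable model of $C$ by normalizing some nodes, choosing a connected component, and stabilizing. So a point of $\Mbar_g$ leaves only finitely many possibilities for it. The coefficients of $\xi'$ therefore have images of dimension at most $3g-3-c$ in $\prod_{v\in\cV''}\Mbar_{h_v}$.

Fix the $r_i$ with $i\notin I$, and let the others range over $[r,2r]$. We apply Proposition \ref{prop:growth} to each coefficient of $\xi'$ and use \eqref{eq:genus}. Summing over all terms gives
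\[
\langle\gamma\rangle=O\bigl(r^{\,g\delta_I+3g-3-c}\bigr).
\]
The top homogeneous part of a nonzero polynomial is nonzero at some rational point of $[1,2]^I$. So this estimate bounds the degree.\qed

\subsection{Proof of Theorem \ref{thm:smooth}}
Consider the term of a graph in Section \ref{sec:loc}. If $h_v\geq2$, then $[\Mbar_v]^{\vir}$ is the flat pullback of $[\Mbar_{h_v,0}(D,\beta_v)]^{\vir}$, which has dimension
\[
\nu_v=(h_v-1)(4-\dim X)-K_D\cdot\beta_v .
\]
If some $\nu_v$ is negative, the term vanishes. Otherwise $[\Mbar_v]^{\vir}$ is represented by a cycle whose image in $\Mbar_{h_v}$ has dimension at most $\nu_v$.

Let $\cV''$ be the set of vertices with $h_v\geq2$ and $\nu_v<h_v-1$. Apply the operators of all other vertices first. By Lemma \ref{lem:TY} we get a polynomial of degree at most $\sum_{v\notin\cV''}(2h_v-1)_+$. Gysin maps and cap products preserve supports, so its coefficients have images of dimension at most $\sum_{v\in\cV''}\nu_v$ in $\prod_{v\in\cV''}\Mbar_{h_v}$. By Proposition \ref{prop:growth}, the contribution of the graph to $\langle\gamma\rangle$ has degree at most
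\[
\sum_{v\notin\cV''}(2h_v-1)_++\sum_{v\in\cV''}(h_v+\nu_v)=\sum_vh_v+\sum_{h_v\geq2}\min\{h_v-1,\nu_v\}.
\]
Since $\sum_vh_v\leq g$, the bound follows. If $K_D$ is nef and $\dim X\geq4$, then every $\nu_v$ is at most zero.\qed

\section{The leading coefficients of the polynomial}

\subsection{Two integrals}
The first integral produces the exponent $g$.

\begin{lemma}\label{lem:theta}
Let $(C,q_0,\dots,q_n)$ be a smooth pointed curve of genus $h\geq1$. Let $k_1,\dots,k_n>0$ and $k_0\leq-h$, and let $L_0$ be a line bundle on $C$ of degree $h+\sum_{j=0}^n k_j$. Let $Z$ be the fiber over $C$ of $\Mbar_{h,n+1+h}\to\Mbar_{h,n+1}$, with moving markings $p_1,\dots,p_h$. Let $Z_r\to Z$ be the stack of $r$-th roots $\cL$ of
\[
L_0\Bigl(-\sum_{j=1}^hp_j-(r+k_0)q_0-\sum_{j=1}^nk_jq_j\Bigr)
\]
on the universal curve. Then, for large $r$,
\[
r\int_{Z_r}c_h(-R\pi_*\cL)=h!\,(1-r)^h .
\]
\end{lemma}

\begin{proof}
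The same formula defines a line bundle on $C\times C^h$. Let $\cL_0$ be an $r$-th root of it, defined over a finite cover of $C^h$, and let $\rho$ be the contraction of the universal curve onto $C$. Give the markings the weights $1$, $r+k_0$ and $k_j$ that they have in the formula. A rational tail $T$ contains at most one $q_j$, so its total weight satisfies $0<a_T\leq r$. The roots $\cL$ are the bundles $\rho^*\cL_0(\sum_T\frac{a_T}rT)$, where the sum is over the divisors swept out by the tails.

We claim that $\rho^*\cL_0\to\cL$ induces an isomorphism on the cohomology of each fiber. On a maximal tail, $\cL$ has nonpositive degree on each component and total degree in $[-1,0)$. So it has no cohomology there. The map vanishes on the tails, and hence factors through the subsheaf of sections of $\cL$ vanishing on them. The pushforward of this subsheaf to $C$ is a line bundle with the same Euler characteristic as $\cL_0$. The nonzero map to it from $\cL_0$ is therefore an isomorphism, and the claim follows.

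We may thus compute on $C^h$. As in \cite[Chapter VIII]{ACGH}, the sum of the diagonals in $C\times C^h$ has class $h\eta+\zeta+x$. Here $\eta$ is the point class of $C$ and $x$ is the sum of the point classes of the $h$ factors. The mixed part satisfies $\eta\zeta=0$ and $\zeta^2=-2\eta\theta$, where $\theta$ is the pullback of the theta divisor. So $c_1(\cL_0)=-\eta-(\zeta+x)/r$, and Grothendieck--Riemann--Roch gives
\[
\mathrm{ch}(-R\pi_*\cL_0)=\Bigl(h+\frac\theta{r^2}\Bigr)e^{-x/r},\qquad
c_h(-R\pi_*\cL_0)=\sum_{j=0}^h\Bigl(-\frac xr\Bigr)^{h-j}\frac{\theta^j}{j!\,r^{2j}} .
\]
Poincar\'e's formula says that $\int_{C^h}x^{h-j}\theta^j/j!=h!\binom hj$. So the integral over $C^h$ is $h!(r^{-2}-r^{-1})^h$. Multiply by $r$ and by the degree $r^{2h-1}$ of $Z_r\to Z$.
\end{proof}

The second integral produces three exponents $2g-1$ at once. Let $g\geq2$. The nontrivial $r$-th roots $\cL$ of $\cO$ form an open and closed substack of the stack of all roots over $\Mbar_g$. On it, $F_\cL=(R^1\pi_*\cL)^\vee$ is a vector bundle of rank $g-1$. The pushforward of its top Chern class is
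\[
\Lambda(r)=(-1)^{g-1}\Omega_{g-1}(C,\cO;r)-\lambda_{g-1}/r\in A^{g-1}(\Mbar_g).
\]
By Lemma \ref{lem:TY} with $D$ a point, this is a Laurent polynomial of degree at most $2g-1$. Let $\Lambda$ be the coefficient of $r^{2g-1}$.

\begin{prop}\label{prop:cube}
For every $g\geq2$ we have $\int_{\Mbar_g}\Lambda^3>0$.
\end{prop}

\begin{proof}
The number $\int\Lambda(r)^3$ is the integral of $\prod_{i=1}^3c_{g-1}(F_{\cL_i})$ over the part of $\Mbar_g(B\mu_r^3)$ where the three roots $\cL_i$ are nontrivial. We must bound it below by a positive multiple of $r^{6g-3}$.

\emph{Step 1: reduction to Chern forms.} Each $F_{\cL_i}$ is an eigenbundle of the Hodge bundle of the associated family of nodal cyclic covers. So it is the canonical extension of the $(1,0)$-part of the cohomology of a unitary local system of rank one, and the local monodromies are unipotent. We use the following theorem (\cite[Corollary 5.23]{CKS}, \cite[Section 5]{Kol87}). For a polarized real variation of Hodge structure with unipotent monodromy along a normal crossing divisor in a smooth projective variety, the Chern numbers of the extended Hodge bundles are the integrals of the Chern forms of the Hodge metrics.

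To apply it, pass to an alteration of each component, add the three variations to their conjugates, and shift the Hodge types so that the $F_{\cL_i}$ are distinct graded pieces. We conclude that $\int\Lambda(r)^3$ is the integral of a product of three Chern forms over the locus of smooth curves.

\emph{Step 2: the integrand is nonnegative.} Let $\cL$ be any nontrivial unitary flat line bundle on a smooth curve $C$. Choose orthonormal bases $(e_a)$ of $H^0(\omega\otimes\cL^{-1})$ and $(e'_c)$ of $H^0(\omega\otimes\cL)$. The derivative of the period map is given by multiplication into $H^0(\omega^2)$, the cotangent space of $M_g$. By Griffiths' formula \cite[Section 5]{Gri}, the curvature matrix of $F_\cL$ is, up to a positive constant,
\[
R_{ab}=\sum_c(e_ae'_c)\wedge\overline{(e_be'_c)} .
\]
Let $s$ be a standard complex Gaussian vector in $H^0(\omega\otimes\cL)$. Wick's formula shows that $\det(\sqrt{-1}R)$ is the expectation of
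\[
\bigwedge_{a=1}^{g-1}\sqrt{-1}\,(e_as)\wedge\overline{(e_as)} .
\]
So the product of the three top Chern forms is a positive volume form times the expectation of $|\det\Phi|^2$. Here $\Phi$ is the map between spaces of dimension $3g-3$ given by
\[
\Phi\colon\bigoplus_{i=1}^3H^0(\omega\otimes\cL_i^{-1})\longrightarrow H^0(\omega^2),\qquad(u_i)\longmapsto\sum_i u_is_i .
\]
This form is nonnegative. It is defined for all triples of nontrivial unitary characters, and it depends continuously on them and on $C$.

\emph{Step 3: the integrand is positive somewhere.} Fix $C$, and choose $3g-3$ points such that evaluation $H^0(\omega^2)\to\mathbb C^{3g-3}$ is an isomorphism. Split them into three divisors $E_1,E_2,E_3$ of degree $g-1$. Put $B_i=\sum_{j\neq i}E_j$ and $\cL_i=\cO(B_i)\otimes\omega^{-1}$. This bundle has degree zero, so it is unitary flat. Let $s_i$ be the canonical section of $\cO(B_i)$.

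The image under $\Phi$ of the $i$-th summand is $H^0(\omega^2(-B_i))$, the coordinate subspace belonging to $E_i$. It has dimension $g-1$, so $\cL_i$ is nontrivial. The three coordinate subspaces are complementary, so $\det\Phi\neq0$.

\emph{Step 4: counting torsion characters.} By continuity, the form is bounded below by a positive volume form on the product of a small ball in a chart of $M_g$ and an open subset of the character torus $U(1)^{6g}$. For large $r$, this open set contains at least a fixed positive proportion of the $r^{6g}$ points of order dividing $r$. Each has $r^3$ automorphisms. This gives the required lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
We take $d=0$. Let $\cL_i$ be the pullback to the twisted curve of the root of $\cO(D_i)$. It is a torsion bundle on each fiber. The moduli stack is the disjoint union of open and closed parts indexed by the set $J$ of those $i$ for which $\cL_i$ is nontrivial on the fibers.

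For $i\in J$ the bundle $\cL_i$ has no sections, so the map lands over $D_J=\bigcap_{i\in J}D_i$. Let $\mathcal D_J$ be the multi-root stack of $D_J$ along the remaining divisors. The part indexed by $J$ is a stack of roots over $\Mbar_{g,n}\times\mathcal D_J$. It is smooth, so its virtual class is the Euler class of the obstruction bundle. Its contribution to $\GW(\vec r)$ is the class
\begin{equation}\label{eq:zero}
e(\mathbb E^\vee\otimes T_{\mathcal D_J})\prod_{i\in J}r_i^{m_i}\,\epsilon_*e(R^1\pi_*\cL_i)
\end{equation}
on $\Mbar_{g,n}\times D_J$, where $\mathbb E$ is the Hodge bundle and
\[
c(T_{\mathcal D_J})=c(T_{D_J})\prod_{i\notin J}\frac{1+D_i/r_i}{1+D_i}.
\]
The $i$-th factor in \eqref{eq:zero} depends only on $r_i$. It is a Laurent polynomial, by Lemma \ref{lem:TY} for a point, after expanding in powers of $D_i/r_i$. So a positive power of $r_i$ can occur only if $i\in J$. If $J\supset\{1,\dots,\delta\}$ and $D_J\neq\emptyset$, then $J=\{1,\dots,\delta\}$, and $D_J$ is a finite set of $w>0$ points.

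For $g=1$, take one marking with zero contact orders and $\gamma=\psi_1$. The factor of $i\in J$ is $(r_i^2-1)/r_i$. So the coefficient of $r_1\cdots r_\delta$ is $w/24$.

Now let $g\geq2$ and $\sigma=\min\{\delta,3\}$. Take one marking $q$ with contact order $-g$ along each $D_i$ with $3<i\leq\delta$. For each such $i$, take $g$ further markings with contact order $1$ along $D_i$. All other contact orders are zero. Then $J$ always contains these indices $i$. After pushing forward to $\Mbar_{g,n}$, the coefficient of $\prod_{i\leq\sigma}r_i^{2g-1}$ in $\GW(\vec r)$ is therefore $\pm w\,\Xi$, where
\[
\Xi=\Lambda^\sigma\prod_{3<i\leq\delta}\Theta_i,\qquad\Theta_i=r_i\,\epsilon_*c_g\bigl((R^1\pi_*\cL_i)^\vee\bigr).
\]
The bundles $(R^1\pi_*\cL_i)^\vee$ are summands of Hodge bundles of families of nodal curves, so they are nef \cite{Kol90}. Thus $\Xi$ is a limit of positive multiples of pushforwards of top Chern classes of nef bundles. In particular it is nonnegative on effective cycles.

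The class $\Theta_i$ is pulled back from the space $\Mbar_{g,1+g}$ that remembers $q$ and the markings belonging to $i$. The space $\Mbar_{g,n}$ maps birationally to the fiber product of these spaces over $\Mbar_{g,1}$. By Lemma \ref{lem:theta}, the pushforward of $\prod\Theta_i$ to $\Mbar_{g,1}$ is $\prod g!(r_i-1)^g$.

By Proposition \ref{prop:cube}, there is a subvariety $S\subset\Mbar_{g,1}$ with $\int_S\Lambda^\sigma>0$. Let $S'$ be its flat pullback to $\Mbar_{g,n}$, and let $p$ be its codimension. The class $\kappa_1$ is ample on $\Mbar_{g,n}$, so $K\kappa_1^p-[S']$ is effective for some $K>0$. Therefore
\begin{equation}\label{eq:lower}
K\int_{\Mbar_{g,n}}\kappa_1^p\,\Xi\ \geq\ \int_{S'}\Xi=\prod_{3<i\leq\delta}g!\,(r_i-1)^g\int_S\Lambda^\sigma .
\end{equation}
For $3<i\leq\delta$, Theorem \ref{thm:main} with $I=\{1,2,3,i\}$ shows that the left side has degree at most $g$ in $r_i$. So \eqref{eq:lower} forces its coefficient of $\prod_{3<i\leq\delta}r_i^g$ to be positive. The required monomial thus occurs in $\langle\kappa_1^p\rangle$.

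Finally, $\kappa_1^p$ is a linear combination of pushforwards of monomials in $\psi$-classes at additional markings \cite{AC}. Hence $\langle\kappa_1^p\rangle$ is a linear combination, with constant coefficients, of descendant invariants with additional untwisted markings. The monomial occurs in one of them.\qed

\begin{ex}\label{ex:positive}
Negative contact orders are not needed to attain the bound of Theorem \ref{thm:main}. Consider $\PP^1$ with an $r$-th root at one point. Let $H$ be the class of an ordinary point and $x$ the unit of the sector of age $1/r$. In small quantum cohomology, $x^a$ is the unit of the sector of age $a/r$ for $a<r$, and
\[
rx^r=H,\qquad x\star H=q .
\]
The class dual to $x^a$ is $rx^{r-a}$, so the quantum Euler class is $2H+(r-1)H=(r+1)H$. Take genus $g\geq2$, degree $g-1$, and one marking of contact order $g-1$. The Gromov--Witten class lies in $H^0(\Mbar_{g,1})$. It is computed by pairing $x^{g-1}\star((r+1)H)^{\star g}$ with $1$, so it equals $(r+1)^g$.

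Now take $X=(\PP^1)^\delta$ with $\delta\geq4$ and one coordinate divisor from each factor. Let $d=(0,0,0,g-1,\dots,g-1)$, take one marking of maximal contact, and let $\gamma$ be the pullback of $\psi_1$ from $\Mbar_{g,1}$. By the product formula \cite{AJT}, the coefficient of $(r_1r_2r_3)^{2g-1}$ in $\langle\gamma\rangle$ is
\[
\pm(2g-2)\prod_{i>3}(r_i+1)^g\int_{\Mbar_g}\Lambda^3 .
\]
\end{ex}

\begin{ex}\label{ex:smooth}
Let $g\geq2$ and $d=0$. Recall that $\int_{\Mbar_g}\lambda_{g-1}^3=2\int_{\Mbar_g}\lambda_g\lambda_{g-1}\lambda_{g-2}$ is nonzero \cite{FP}. We use the formulas of \cite{GP} for the virtual classes of constant maps.

Let $D\subset\PP^4$ be a smooth quintic, and take contact orders $(-g,1,\dots,1)$. By \eqref{eq:zero} and Lemma \ref{lem:theta}, forgetting the last $g$ markings sends $\GW(r)$ to $g!(1-r)^g[\Mbar_{g,1}(D,0)]^{\vir}$. The integral of $\psi_1$ over this virtual class is a nonzero multiple of $\chi(D)\int\lambda_{g-1}^3$. So the bound $g$ in Theorem \ref{thm:smooth} is attained.

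Let $D\subset\PP^3$ be a smooth quintic, so that $K_D$ is ample, and take $n=0$. Over curves of compact type, $R\pi_*\cL$ and $R\pi_*\cO$ have the same Chern character for every root $\cL$ of $\cO$. Hence $\lambda_g\Lambda=\lambda_g\lambda_{g-1}$. By \eqref{eq:zero}, the coefficient of $r^{2g-1}$ in $\langle1\rangle$ is $\pm K_D^2\int\lambda_g\lambda_{g-1}\lambda_{g-2}\neq0$. So the hypothesis $\dim X\geq4$ cannot be dropped.
\end{ex}

\subsection{Proof of Theorem \ref{thm:iff}}
We use the graph sum of Section \ref{sec:loc}. If all stable vertices over $D_0$ have genus zero, the term is constant in $r$ by Lemma \ref{lem:TY}.

For a stable vertex $v$ over $D_0$, let $d_v$ be the image of $\beta_v$ in $X$. The operators in \eqref{eq:vertex}, the evaluation maps to $D$ and the gluing map are all defined on $\Mbar_{h_v,n_v}(X,d_v)\times_{X^{n_v}}D^{n_v}$. After labeling the vertices and summing over all $\beta_v$ with image $d_v$, we may therefore replace $[\Mbar_v]^{\vir}$ by $[D]_{h_v,n_v,d_v}$. It follows that (2) implies (1).

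Conversely, suppose that some $[D]_{h,n,d}$ with $1\leq h\leq g$ is nonzero. Choose one with $h$ minimal, and then with $d$ of minimal degree for an ample class. The class stays nonzero when we increase $n$, by the dilaton equation, or by the divisor equation if $(h,n)=(1,0)$. So we may assume that $n\geq1$, and we know that $[D]_{h,n+1,d}\neq0$.

Choose $k_1,\dots,k_n>0$ with sum at least $D\cdot d$. Add $h$ markings of contact order $1$, and one marking of contact order
\[
k_0=D\cdot d-\sum_{j=1}^nk_j-h\leq-h .
\]
Consider $\GW(r)$ for these data, in genus $h$ and degree $d$. By minimality, a graph with a vertex of positive genus over $D_0$ contributes only if that vertex has genus $h$ and degree $d$. All other vertices then have degree zero in $X$. Summing \eqref{eq:balance} over the vertices over $D_0$ gives $\sum_ed_e=0$. So the graph has no edges and consists of that one vertex. By \eqref{eq:vertex},
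\[
\GW(r)=\Omega'_h\cap[D]_{h,n+1+h,d}+(\text{a class independent of }r).
\]

Now forget the $h$ added markings of contact order $1$. On the spaces of maps to $D$, the forgetful morphism is proper and flat of relative dimension $h$, and the virtual class is a flat pullback. So the first term pushes forward to $[D]_{h,n+1,d}$ times the degree of $\Omega'_h$ on a fiber. This degree is constant on the connected stack of pointed prestable curves with a line bundle of degree $D\cdot d$. Lemma \ref{lem:theta} computes it at a smooth curve. The pushforward of $\GW(r)$ is therefore
\[
h!\,(1-r)^h\,[D]_{h,n+1,d}+(\text{a class independent of }r).
\]
This depends on $r$, so (1) fails.\qed

\end{document}
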